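\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Tb}{\bar T}

\title{Continuous Implementation with Free Messages:\\
Separation, Rationalizability and Finite Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A social choice function is continuously implementable if some mechanism has an equilibrium that delivers it in the planner's model and nearly delivers it at nearby belief hierarchies. Oury and Tercieux (2012) tied this requirement to full implementation. They assumed either strict equilibrium or costly messages, and their characterization covers only finite mechanisms. We remove these restrictions. Continuous implementation by an \emph{arbitrary} mechanism implies full rationalizable implementation, in all initial models, if and only if no agent is indifferent between two distinct lotteries in every state. Under this condition, with diverse types and a bad outcome, a function is continuously implementable if and only if a \emph{finite} mechanism implements it in rationalizable strategies. Monotonicity is thus necessary but not sufficient. With money the condition fails, and every strictly incentive compatible function on diverse types is continuously implementable.
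\end{abstract}

\section{Introduction}

On December 3rd, 1800, the presidential electors of the United States met in their respective states. Each cast two votes; the candidate with most votes would be president and the runner-up, vice president. The Republicans had a majority and wanted Jefferson first and Burr second. The rules allowed for this: it was enough that one of their 73 electors withheld a vote from Burr. The Federalists carried out the analogous plan, with one elector from Rhode Island voting for John Jay. The Republican electors, unable to see each other's ballots, all wrote both names. The House of Representatives needed 36 ballots to break the tie, and by the next election the Twelfth Amendment had replaced the procedure.

The old procedure had an equilibrium with the intended outcome, but that equilibrium relied on the participants knowing a great deal about each other. Mechanism design usually asks only for such an equilibrium. Oury and Tercieux (2012) proposed to ask, in addition, that its outcome change little when the agents' beliefs are slightly different from those in the planner's model. This notion, \emph{continuous implementation}, still lets the planner select the equilibrium. They found that it nonetheless leads to the monotonicity conditions of \emph{full} implementation, and to an equivalence with rationalizable implementation within the class of finite mechanisms.

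These conclusions come from a contagion argument that stalls whenever an agent is indifferent, because the planner may then select the reply she likes. The literature has excluded this by changing the problem. Oury and Tercieux require a strict equilibrium or allow messages to be costly; Oury (2015) perturbs the payoffs; Chen, Mueller-Frank and Pai (2022) admit only truthful play in direct mechanisms. The characterizations in all three papers concern finite mechanisms. What does continuous implementation itself require, when messages are free, payoffs are given and the mechanism is arbitrary?

This paper answers that question. We begin with a method. Proposition \ref{p:ladder} shows that every continuously implementable function admits a \emph{ladder}: a mechanism in which any message can be replaced by one that is a step closer to the desired behavior and is weakly better against \emph{all} conjectures about opponents on the current step. This is a system of linear inequalities on the outcome function. Any multipliers for the system can be read as a type space, and equilibrium in that type space prevents them from certifying infeasibility. The original mechanism plays no further role, so its size is irrelevant.

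Our first finding identifies the exact scope of the link with full implementation. Call an environment \emph{separating} if no agent is indifferent between two distinct lotteries in all states. Theorem \ref{t:necessity} shows that continuous implementation implies rationalizable implementation for all initial models if and only if the environment is separating. In such environments strict Maskin monotonicity is necessary, whatever the mechanism and however weak the equilibrium.

Our second finding is a characterization. In separating environments, the equivalence of Oury and Tercieux for finite mechanisms holds without message costs (Proposition \ref{p:finite}). If, moreover, types are diverse and there is a bad outcome, infinite mechanisms add nothing: a function is continuously implementable if and only if a finite mechanism implements it in rationalizable strategies (Theorem \ref{t:characterization}). A function that needs an integer game to be rationalizably implemented is then not continuously implementable at all. We do not know whether the two additional assumptions can be dropped.

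Finally, separation fails when there is money, since an agent never cares about a payment to somebody else. The conclusion then reverses: with diverse types, strict incentive compatibility is sufficient (Proposition \ref{p:money}).

Section \ref{s:prelim} recalls the two notions of implementation. Section \ref{s:ladders} introduces ladders and separation. Section \ref{s:results} states the results and Section \ref{s:lit} discusses earlier work. The proofs are in the appendices.

\section{Preliminaries}\label{s:prelim}

The framework is that of Oury and Tercieux (2012), with finitely many states, lotteries over finitely many alternatives, and no message costs.

\subsection{Environments and models}

\subsubsection{Environments}

An \emph{environment} consists of a finite set $I$ of at least two agents, a finite set $\Theta$ of at least two states, a finite set $X$ of alternatives and utility functions $u_i:X\times\Theta\to[0,1]$. Outcomes are lotteries in $\Delta(X)\subseteq\mathbb R^X$, evaluated by expected utility. We write $\|\cdot\|$ for the $\ell^1$ norm, so that $|u_i(y,\theta)-u_i(y',\theta)|\le\|y-y'\|$.

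\subsubsection{Models and convergence of types}

A \emph{model} $T$ specifies a nonempty countable set of types $T_i$ for each agent and a belief $\kappa_i(t_i)\in\Delta(\Theta\times T_{-i})$ for each type. We write $T\supseteq T'$ if every type of $T'$ is a type of $T$ with the same belief. The first-order belief of $t_i$ is the law of $\theta$ under $\kappa_i(t_i)$. Its belief of order $l+1$ is the joint law of $\theta$ and the opponents' beliefs of orders $1,\dots,l$. Beliefs of each order lie in a compact metric space under the weak$^*$ topology. Types \emph{converge} if their beliefs of every order do.

The planner has a finite \emph{initial model} $\Tb$, whose types we denote by $\tau_i$. A \emph{social choice function} is a map $f:D\to\Delta(X)$, where $D\subseteq\Tb$ contains every profile $(\tau_i,\tau_{-i})$ such that $\tau_i$ assigns positive probability to $\tau_{-i}$. One may take $D=\Tb$. Under \emph{complete information}, each agent has one type $\tau_i^\theta$ for each $\theta$ in some subset of $\Theta$, and this type is certain of $(\theta,\tau_{-i}^\theta)$. One may then let $D$ consist of the profiles $\tau^\theta$, and we write $f(\theta)$ for $f(\tau^\theta)$.

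\subsection{Notions of implementation}

\subsubsection{Continuous implementation}

A \emph{mechanism} $(M,g)$ consists of nonempty message sets $M_i$, countable unless stated otherwise, and an outcome function $g:M\to\Delta(X)$, extended multilinearly to mixed messages. An \emph{equilibrium} in model $T$ is a profile of maps $\sigma_i:T_i\to\Delta(M_i)$ under which every type maximizes its expected utility.

\begin{definition}[Continuous implementation, cf.\ Oury and Tercieux, 2012]
An equilibrium $\sigma$ in a model $T\supseteq\Tb$ is \emph{continuous} if $g(\sigma(t^n))\to f(\tau)$ whenever $\tau\in D$ and $t^n\in T$ converges to $\tau$. A mechanism \emph{continuously implements} $f$ if, in every model $T\supseteq\Tb$, it has a continuous equilibrium that is pure on $\Tb$.
\end{definition}

The equilibrium may depend on the model and need not be strict.

\subsubsection{Rationalizable implementation}

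Fix a mechanism and a family $C$ of sets $C_j(\tau_j)\subseteq M_j$, one for each initial type. A \emph{pure conjecture on $C$} for $\tau_i$ is a map $\mu:\operatorname{supp}\kappa_i(\tau_i)\to M_{-i}$ with $\mu_j(\theta,\tau_{-i})\in C_j(\tau_j)$ for all $j\ne i$. A \emph{conjecture on $C$} is a countable mixture of these. For $z=(\theta,m_{-i})$ write $v_i(m_i,z):=u_i(g(m_i,m_{-i}),\theta)$, and set
\[
U_i(m_i,\mu\,|\,\tau_i):=\sum_{\theta,\tau_{-i}}\kappa_i(\tau_i)[\theta,\tau_{-i}]\;v_i\big(m_i,(\theta,\mu(\theta,\tau_{-i}))\big),
\]
extended linearly to conjectures. The (interim correlated) \emph{rationalizable} messages form the largest family $R$ such that each $m_i\in R_i(\tau_i)$ is a best reply for $\tau_i$ to a conjecture on $R$ (Dekel, Fudenberg and Morris, 2007). In a finite mechanism these sets are nonempty.

\begin{definition}[Rationalizable implementation]
A mechanism \emph{rationalizably implements} $f$ if every $R_i(\tau_i)$ is nonempty and $g(m)=f(\tau)$ for all $\tau\in D$ and $m\in\prod_iR_i(\tau_i)$.
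\end{definition}

\section{Ladders and separation}\label{s:ladders}

This section replaces the quantification over all models with a property of a single mechanism, and then shows how preferences can resolve the ties that remain in it.

\subsection{Ladders}

\subsubsection{Definition}

\begin{definition}[Ladder]
A \emph{ladder} for $f$ is a mechanism $(M,g)$, with message sets of any cardinality, together with families $C^0,C^1,\dots$ such that:
\begin{itemize}
\item[(L1)] For all $i$ and $\tau_i$, $M_i=C_i^0(\tau_i)\supseteq C_i^1(\tau_i)\supseteq\cdots$ and $C_i^\infty(\tau_i):=\bigcap_kC_i^k(\tau_i)\ne\emptyset$.
\item[(L2)] $\varepsilon_k:=\sup\{\|g(m)-f(\tau)\|:\tau\in D,\ m\in\prod_iC_i^k(\tau_i)\}$ tends to zero.
\item[(L3)] For all $i$, $\tau_i$, $k\ge0$ and $m_i\in M_i$ there is $m_i'\in C_i^{k+1}(\tau_i)$ such that
\begin{equation}\label{e:improve}
U_i(m_i',\mu\,|\,\tau_i)-U_i(m_i,\mu\,|\,\tau_i)+s\,[v_i(m_i',z)-v_i(m_i,z)]\ge0
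\end{equation}
for every pure conjecture $\mu$ on $C^k$, every $z\in\Theta\times M_{-i}$ and both $s\in\{0,2^{-k}\}$.
\end{itemize}
We call such an $m_i'$ a \emph{$(\tau_i,k)$-improvement} of $m_i$.
\end{definition}

In words, a type whose opponents are on step $k$ loses nothing by moving to step $k+1$, even if it gives a small weight to an arbitrary contingency $z$. What matters is that the improvement depends neither on $\mu$ nor on $z$.

\begin{proposition}[Existence of ladders]\label{p:ladder}
Let $f$ be continuously implementable. Then $f$ has a ladder.
\end{proposition}

\subsubsection{Example}\label{s:example}

Suppose that agent 1 is indifferent between lotteries $y\ne y'$ in every state. Give her two initial types, $\tau_1$ and $\tau_1'$, certain of distinct states $\theta$ and $\theta'$. Give each other agent a single type, with any belief. Let $D=\Tb$, and let $f$ select $y$ at $\tau_1$ and $y'$ at $\tau_1'$.

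Let agent 1 choose between $y$ and $y'$. In every model it is an equilibrium that she chooses $y$ exactly when she assigns probability above $1/2$ to $\theta$. Hence $f$ is continuously implementable. The sets $C_1^k(\tau_1)=\{y\}$ and $C_1^k(\tau_1')=\{y'\}$, for $k\ge1$, give a ladder.

However, no mechanism rationalizably implements $f$. If one did, take a conjecture on $R$ that justifies some message in $R_1(\tau_1)$. Against it, that message yields $y$, while a message in $R_1(\tau_1')$ yields $y'$. The latter is then also a best reply for $\tau_1$, so it belongs to $R_1(\tau_1)$ and must yield $y$, a contradiction.

\subsection{Separation}

\subsubsection{Definition}

\begin{definition}[Separation]
The environment is \emph{separating} if, for every agent $i$ and all lotteries $y\ne y'$, there is a state $\theta$ with $u_i(y,\theta)\ne u_i(y',\theta)$.
\end{definition}

Equivalently, each agent's utility vectors $u_i(\cdot,\theta)$ span $\mathbb R^X$ together with the constants. This holds for generic utilities when $|\Theta|\ge|X|-1$. It also holds when each agent has every strict ranking of $X$ in some state: take a state in which the alternatives with $y(x)>y'(x)$ are ranked above the others. The separating states need not appear in the initial model, and no message is required to be dominant in any of them.

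\subsubsection{Settled messages}

Fix a ladder. Message $m_i'$ \emph{covers} $m_i$ if $v_i(m_i',z)\ge v_i(m_i,z)$ for all $z$. Message $m_i$ is \emph{beaten at $(\tau_i,k)$} by $m_i'\in C_i^{k+1}(\tau_i)$ if the \emph{margin}
\[
\inf\{U_i(m_i',\mu\,|\,\tau_i)-U_i(m_i,\mu\,|\,\tau_i):\mu\text{ a pure conjecture on }C^k\}
\]
is positive. Message $m_i$ is \emph{settled} if, for every $(\tau_i,k)$, it belongs to $C_i^{k+1}(\tau_i)$ or is beaten at $(\tau_i,k)$. A settled message never has to be excluded by selecting among ties.

\begin{proposition}[Availability of settled messages]\label{p:settled}
Let the environment be separating and let $f$ have a ladder. Then $f$ has a ladder in which:
\begin{itemize}
\item[(i)] Every message is covered by a settled message.
\item[(ii)] Every set $C_i^\infty(\tau_i)$ contains a settled message $r_i(\tau_i)$.
\end{itemize}
\end{proposition}

The intuition is as follows. If an improvement has zero margin, then \eqref{e:improve} forces it to cover the original message. If the original message is maximal for covering, the two give the agent the same payoff in every contingency. Separation then implies that they give the same \emph{outcome}, so the other agents have no reason to distinguish them either. This last step is the one that fails in the example.

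\section{Results}\label{s:results}

Section \ref{s:nec} determines when continuous implementation implies full implementation. Section \ref{s:char} characterizes continuous implementation and shows that monotonicity is not sufficient. Section \ref{s:money} treats environments with money.

\subsection{Full implementation as a necessary condition}\label{s:nec}

\begin{theorem}[Necessity of rationalizable implementation]\label{t:necessity}
For any environment, the following are equivalent:
\begin{itemize}
\item[(i)] The environment is separating.
\item[(ii)] For every initial model, every continuously implementable social choice function is rationalizably implementable.
\end{itemize}
Under (i), the mechanism in (ii) can be chosen to have a pure equilibrium in the initial model.
\end{theorem}

\begin{corollary}[Necessity of strict Maskin monotonicity]\label{c:maskin}
Let the environment be separating, let the initial model have complete information and let $f$ be continuously implementable. Then, whenever $f(\theta)\ne f(\theta')$, there are an agent $i$ and a lottery $y$ with
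\[
u_i(y,\theta)<u_i(f(\theta),\theta)\qquad\text{and}\qquad u_i(y,\theta')>u_i(f(\theta),\theta').
\]
\end{corollary}

The strict version of Maskin's (1999) condition thus follows although the equilibrium may be weak. Under incomplete information, with $D=\Tb$, rationalizable implementation by a mechanism with a pure equilibrium is known to require interim rationalizable monotonicity (Oury and Tercieux, 2012; Jain and Lombardi, 2022). By Theorem \ref{t:necessity}, so does continuous implementation in a separating environment.

\subsection{Characterization}\label{s:char}

\subsubsection{Finite mechanisms}

For finite mechanisms, separation can replace the costly messages in Theorem 4 of Oury and Tercieux (2012).

\begin{proposition}[Finite mechanisms with free messages]\label{p:finite}
Let the environment be separating. Then $f$ is continuously implementable by a finite mechanism if and only if it is rationalizably implementable by a finite mechanism.
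\end{proposition}

\subsubsection{Arbitrary mechanisms}

Let $\bar u_i(\tau_i)\in\mathbb R^X$ be the vector of $\tau_i$'s expected utilities from the constant alternatives, translated so that its coordinates sum to zero. Write $|\cdot|$ for the Euclidean norm.

\begin{definition}[Diverse types, bad outcome]
Types are \emph{diverse} if every $\bar u_i(\tau_i)$ is nonzero and the directions $d_i(\tau_i):=\bar u_i(\tau_i)/|\bar u_i(\tau_i)|$ differ across the initial types of each agent. A lottery $\underline y$ is a \emph{bad outcome} if $u_i(\underline y,\theta)<u_i(f(\tau),\theta)$ for all $i$, $\theta$ and $\tau$ with $\kappa_i(\tau_i)[\theta,\tau_{-i}]>0$.
\end{definition}

Both assumptions are familiar (see Serrano and Vohra, 2005, and Moore and Repullo, 1990). Diversity holds for generic utilities if $|X|\ge3$ and each agent's initial types have distinct first-order beliefs. It fails if two types of an agent rank the constant lotteries alike and differ only in what they know about others.

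\begin{theorem}[Characterization of continuous implementation]\label{t:characterization}
Let the environment be separating, let types be diverse and let there be a bad outcome. Then the following are equivalent:
\begin{itemize}
\item[(i)] $f$ is continuously implementable.
\item[(ii)] $f$ is continuously implementable by a finite mechanism.
\item[(iii)] $f$ is rationalizably implementable by a finite mechanism.
\end{itemize}
\end{theorem}

Truncating a ladder does not give (iii), because a finite set of messages need not be closed under improvements. Instead, each agent submits a queue of $N$ ladder messages, whose $l$-th entry has been improved fewer than $l$ times. There are finitely many queues. A queue is improved by improving every entry, shifting the entries one place and dropping the last, which costs at most $1/N$. A small side lottery more than repays this cost. It is switched off once all agents send the messages $r_i(\tau_i)$, which makes implementation exact. No fines are used, so agents may even have identical preferences.

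\subsubsection{Counterexample to the sufficiency of monotonicity}

There are three agents, three alternatives $x^1,x^2,x^3$, two states and complete information. Every agent's utility vector is $(1,0,0)$ in $\theta^1$ and $(0,1,0)$ in $\theta^2$. Let
\[
f(\theta^1)=(\tfrac14,\tfrac12,\tfrac14),\qquad f(\theta^2)=(\tfrac12,\tfrac14,\tfrac14).
\]
The environment is separating, types are diverse and $x^3$ is a bad outcome. The condition in Corollary \ref{c:maskin} holds, with $y=x^2$ for $\theta=\theta^1$ and $y=x^1$ for $\theta=\theta^2$. Bergemann, Morris and Tercieux (2011) show that, with three or more agents, an injective and strictly Maskin monotonic function that never selects an agent's worst outcome is rationalizably implementable. Hence $f$ is rationalizably implementable.

No finite mechanism achieves this. In such a mechanism, a message profile that maximizes the probability of $x^1$ would be an equilibrium at $\theta^1$, and therefore rationalizable. That probability would be at least $1/2$, because some profile yields $f(\theta^2)$, whereas $f(\theta^1)$ prescribes $1/4$. By Theorem \ref{t:characterization}, no mechanism, finite or not, continuously implements $f$.

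\subsection{Environments with money}\label{s:money}

Suppose now that a mechanism may also pay transfers $p\in\mathbb R^I$, and that agent $i$'s payoff is $u_i(y,\theta)+p_i$. The enlarged environment is not separating. A function $f:\Tb\to\Delta(X)$ is \emph{strictly incentive compatible} if truth-telling is a strict equilibrium of the direct mechanism $(\Tb,f)$ in the initial model.

\begin{proposition}[Sufficiency of strict incentive compatibility]\label{p:money}
Let types be diverse and let $f:\Tb\to\Delta(X)$ be strictly incentive compatible. Then a finite mechanism with transfers continuously implements $f$, with zero transfers at all type profiles sufficiently close to $\Tb$.
\end{proposition}

For instance, take complete information, with common utility vectors $(1,\frac12,0)$ in $\theta^1$ and $(1,\frac13,0)$ in $\theta^2$. Let $f(\theta^1)=x^1$ and $f(\theta^2)=x^2$, and let $f$ select $x^3$ at the remaining profiles. This function is strictly incentive compatible. It is not Maskin monotonic, with or without money: from $\theta^1$ to $\theta^2$ the utility of $x^1$ is unchanged and no utility rises. By Corollary \ref{c:maskin} it is not continuously implementable without money. By Proposition \ref{p:money} it is with money, although none is paid.

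\section{Related literature}\label{s:lit}

The closest work is Oury and Tercieux (2012), to whom we owe the problem and the ``if'' part of Proposition \ref{p:finite}. Oury (2015) obtains their equivalence for finite mechanisms under local payoff uncertainty instead of costly messages. Both papers break ties by enlarging the set of payoffs the planner must worry about. We keep that set fixed, find exactly when it suffices, and allow for infinite mechanisms. Chen, Mueller-Frank and Pai (2022) show that truthful continuous implementation by a direct mechanism amounts to implementation in unique rationalizable strategies. On the permissive side, Chen, Kunimoto and Sun (2023) continuously implement every incentive compatible function with small transfers, assuming payoff knowledge and a generic correlation condition. Proposition \ref{p:money} needs neither assumption, but it uses strict incentives, diversity and large transfers off the equilibrium path.

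Contagion through belief hierarchies goes back to Rubinstein (1989). Weinstein and Yildiz (2007) combine it with tie-breaking by a small weight on a contingency in which the desired action is strictly optimal, and the last step of the proof of Proposition \ref{p:finite} uses their device. Penta (2013) studies such arguments without their richness assumption. Chung and Ely (2003) and Aghion et al.\ (2012) derive monotonicity from the robustness of \emph{full} implementation to information perturbations. Rationalizable implementation by unrestricted mechanisms is studied by Bergemann, Morris and Tercieux (2011), Xiong (2023) and Kunimoto, Saran and Serrano (2024). Jackson (1992) criticized the unbounded constructions used in implementation theory, and Theorem \ref{t:characterization} derives a restriction to finite mechanisms from continuity.

Our proofs borrow three further ideas. Reading multipliers as beliefs is the duality behind Pearce's (1984) lemma on dominance, and Bergemann and Morris (2005) use duality to obtain ex post constraints from implementability on all type spaces. Splitting the outcome into many small parts, and eliciting types through a small lottery, are due to Abreu and Matsushima (1992). The near invariance of a long average under a shift, on which our queues rest, is the classical argument of F{\o}lner.

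\appendix

\section{Proofs I: Propositions}

\subsection{Auxiliary results}

Fix a model $T\supseteq\Tb$. Given $\tau_i$ and a map $\mu:\operatorname{supp}\kappa_i(\tau_i)\to T_{-i}$, let $\kappa^\mu$ be the law of $(\theta,\mu(\theta,\tau_{-i}))$ under $\kappa_i(\tau_i)$. Set $V_i^0(\tau_i):=T_i$. Let $V_i^{k+1}(\tau_i)$ be the set of types whose belief is proportional to some $\nu+\pi$, where:
\begin{itemize}
\item $\nu$ is a finite convex combination of measures $\kappa^\mu$ with $\mu_j(\theta,\tau_{-i})\in V_j^k(\tau_j)$ throughout;
\item $\pi$ is a nonnegative measure on $\Theta\times T_{-i}$ of mass at most $2^{-k}$.
\end{itemize}
By induction, these sets decrease in $k$ and contain $\tau_i$.

\begin{lemma}\label{l:uniform}
If $\sigma$ is a continuous equilibrium of $(M,g)$ in $T$, then
\[
e_k:=\sup\Big\{\|g(\sigma(t))-f(\tau)\|:\tau\in D,\ t\in\prod_iV_i^k(\tau_i)\Big\}\longrightarrow0.
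\]
\end{lemma}

\begin{proof}
We show by induction on $l$ that, for every $\tau_i$ and every sequence $t_i^k\in V_i^k(\tau_i)$, the first $l$ orders of belief of $t_i^k$ converge to those of $\tau_i$. This is vacuous for $l=0$. Suppose it holds for $l$. Since the sequence is arbitrary, the convergence is uniform over each $V_j^k(\tau_j)$.

Let $\varphi$ be a continuous function of the state and the opponents' first $l$ orders. It is bounded and uniformly continuous. For $t_i\in V_i^{k+1}(\tau_i)$, its integrals under $\kappa_i(t_i)$ and under the corresponding $\nu$ differ by at most $2^{1-k}\sup|\varphi|$. Its integral under $\nu$ tends to its integral under $\kappa_i(\tau_i)$ by the induction hypothesis. This proves the claim for $l+1$.

If $e_k$ did not vanish, then, since it is nonincreasing and $D$ is finite, there would be $\tau\in D$ and $t^k\in\prod_iV_i^k(\tau_i)$ with $g(\sigma(t^k))$ bounded away from $f(\tau)$. As $t^k\to\tau$, this contradicts continuity.
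\end{proof}

\begin{lemma}\label{l:eq}
In a ladder, every $m_i\in C_i^\infty(\tau_i)$ is a best reply for $\tau_i$ to every pure conjecture $\mu$ on $C^\infty$.
\end{lemma}

\begin{proof}
By (L2), $m_i$ yields $f(\tau)$ against $\mu$ at each $(\theta,\tau_{-i})$ in the support of $\kappa_i(\tau_i)$. Take any $\tilde m_i\in M_i$ and a $(\tau_i,k)$-improvement $m_i'$ of it. By (L3) and (L2),
\[
U_i(\tilde m_i,\mu\,|\,\tau_i)\le U_i(m_i',\mu\,|\,\tau_i)\le U_i(m_i,\mu\,|\,\tau_i)+\varepsilon_{k+1}.
\]
Let $k\to\infty$.
\end{proof}

\subsection{Proposition \ref{p:ladder}}

\begin{proof}
Let $(M^*,g^*)$ continuously implement $f$.

\medskip\noindent\emph{Step 1: Messages.} Let $M_i$ be the countable set of \emph{words} consisting of a \emph{root} in $\Tb_i$ followed by finitely many \emph{letters} $(\tau_i,k)$, with $\tau_i\in\Tb_i$ and $k\ge0$. A word without letters is identified with its root. Set $C_i^0(\tau_i):=M_i$. Let $C_i^{k+1}(\tau_i)$ consist of the word $\tau_i$ and all words whose last letter is $(\tau_i,l)$ with $l\ge k$. Then (L1) holds. We seek $g:M\to\Delta(X)$ for which appending the letter $(\tau_i,k)$ is always a $(\tau_i,k)$-improvement.

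A \emph{constraint} is a list $c=(i,\tau_i,k,m_i,\mu,z,s)$ as in (L3). It is \emph{attached} to the word $m_i'$ obtained by appending $(\tau_i,k)$ to $m_i$. This word determines $i$, $\tau_i$, $k$ and its \emph{parent} $m_i$. Let $L_c(g)$ be the left side of \eqref{e:improve}. It is linear in $g$ and depends on finitely many values of $g$.

\medskip\noindent\emph{Step 2: Multipliers as models.} Let $\lambda$ be a finitely supported family of nonnegative rational weights on the constraints. Define a model $T^\lambda$ whose types are copies $m_i^\lambda$ of the words. The words without letters are the initial types, with their own beliefs. For a word $m_i'$ with last letter $(\tau_i,k)$, consider the measure
\[
b(m_i'):=\sum_{c\text{ attached to }m_i'}\lambda_c\,(\kappa^{\mu}+s\,\delta_z)
\]
on $\Theta\times M_{-i}$, where $\mu$, $z$ and $s$ are those of $c$. If $b(m_i')\ne0$, its normalization, transferred to the copies, is the belief of the copy of $m_i'$. Otherwise that belief is $\kappa_i(\tau_i)$.

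Let $T$ be the union of all the $T^\lambda$, disjoint except for $\Tb$. It is countable, so $(M^*,g^*)$ has a continuous equilibrium $\sigma$ in $T$. Let $e_k$ be given by Lemma \ref{l:uniform}, and define $g^\lambda(m):=g^*(\sigma(m^\lambda))$.

Every copy of a word in $C_i^k(\tau_i)$ lies in $V_i^k(\tau_i)$. This follows by induction on $k$: the constraints attached to a word with last letter $(\tau_i,l)$, $l\ge k$, have $\mu$ on $C^k$ and $s\le2^{-k}$. Therefore every $g^\lambda$ belongs to
\[
G:=\Big\{g\in\Delta(X)^M:\|g(m)-f(\tau)\|\le e_k\text{ for all }k,\ \tau\in D,\ m\in\prod_iC_i^k(\tau_i)\Big\}.
\]
This set is convex, compact in the product topology and independent of $\lambda$.

In equilibrium, the copy of $m_i'$ does not gain by imitating the copy of its parent $m_i$. With $v_i$ computed from $g^\lambda$, this gives
\[
\sum_{c\text{ attached to }m_i'}\lambda_cL_c(g^\lambda)=\sum_zb(m_i')[z]\,\big(v_i(m_i',z)-v_i(m_i,z)\big)\ge0.
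\]
Summing over words yields $\sum_c\lambda_cL_c(g^\lambda)\ge0$.

\medskip\noindent\emph{Step 3: Duality.} Fix a nonempty finite set $F$ of constraints. The continuous function $\lambda\mapsto\max_{g\in G}\sum_{c\in F}\lambda_cL_c(g)$ is nonnegative at the rational points of $\Delta(F)$, hence on all of $\Delta(F)$. The set $\{(L_c(g))_{c\in F}:g\in G\}$ is compact and convex in $\mathbb R^F$. By the minimax theorem, some $g\in G$ has $L_c(g)\ge0$ for all $c\in F$. By compactness of $G$, some $g\in G$ satisfies all the constraints. This $g$ satisfies (L2) and (L3).
\end{proof}

\subsection{Proposition \ref{p:settled}}

\begin{proof}
\emph{Step 1: Closing one agent's message set.} Fix a ladder and an agent $i$. Map each $m_i$ to the function $g(m_i,\cdot)$ in the compact Hausdorff space $\Delta(X)^{M_{-i}}$. Replace $M_i$ and each $C_i^k(\tau_i)$ by the closures of their images, and define the outcome at $(a,m_{-i})$ as $a(m_{-i})$. Leave the other agents' sets unchanged.

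The result is a ladder. Properties (L1) and (L2) pass to closures. For agent $i$'s (L3), take a net of old messages converging to $a$. A subnet of their $(\tau_i,k)$-improvements converges to some $a'$ in the new $C_i^{k+1}(\tau_i)$. Each instance of \eqref{e:improve} involves finitely many coordinates, so it holds for $a$ and $a'$.

For $j\ne i$, each instance of \eqref{e:improve} involves finitely many messages of $i$ and is continuous in them. Each of these can be approximated by old messages from the required set. Hence $j$'s improvements remain valid. For the same reason, $j$'s covering relations and margins are unchanged, so her settled messages remain settled.

\medskip\noindent\emph{Step 2: Maximal messages are settled.} After the closure, two messages of $i$ that cover each other are equal, by separation. So covering is a partial order. The set of messages covering a given one is closed, so by compactness every chain has an upper bound. By Zorn's lemma, every message of $i$ is covered by a maximal one.

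Let $a$ be maximal and not beaten at $(\tau_i,k)$, and let $a'$ be a $(\tau_i,k)$-improvement of $a$. The margin of $a'$ over $a$ is at most zero. Taking the infimum over $\mu$ in \eqref{e:improve} with $s=2^{-k}$ gives $v_i(a',z)\ge v_i(a,z)$ for every $z$. By maximality, $a=a'\in C_i^{k+1}(\tau_i)$. Hence $a$ is settled.

Apply Step 1 to each agent in turn, once. Property (i) holds for an agent after her turn, and later turns preserve it.

\medskip\noindent\emph{Step 3: Property (ii).} Take $m_i\in C_i^\infty(\tau_i)$, a settled message $r_i(\tau_i)$ covering it and a pure conjecture $\mu$ on $C^\infty$. By Lemma \ref{l:eq}, $m_i$ is a best reply to $\mu$, and hence so is $r_i(\tau_i)$. Thus $r_i(\tau_i)$ is not beaten at $(\tau_i,k)$ for any $k$. Being settled, it belongs to $C_i^\infty(\tau_i)$.
\end{proof}

\subsection{Proposition \ref{p:finite}}

We use a standard fact. In a finite mechanism, an equilibrium in $\Tb$ extends to an equilibrium in any model $T\supseteq\Tb$. Indeed, the strategies of the remaining types form a countable product of simplices, on which payoffs are continuous, and the Kakutani--Fan--Glicksberg theorem applies.

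\begin{proof}
\emph{If.} This is the argument of Oury and Tercieux (2012). Choose $r_i(\tau_i)\in R_i(\tau_i)$. A best reply of $\tau_i$ to $r_{-i}$ is rationalizable, so it yields the same outcomes as $r_i(\tau_i)$. Hence $r$ is an equilibrium in $\Tb$, which we extend to $T$. In a finite mechanism, equilibrium messages are rationalizable, and the rationalizable messages of types converging to $\tau_i$ eventually lie in $R_i(\tau_i)$ (Dekel, Fudenberg and Morris, 2006, 2007). So the extension is continuous.

\medskip\noindent\emph{Only if.} Identify a conjecture with the law it induces on $\Theta\times M_{-i}$. Call a \emph{selection} a finite mechanism with families $C^k$ that satisfy (L1), (L2) and:
\begin{itemize}
\item[(S)] For all $i$, $\tau_i$ and $k$, every conjecture $\nu$ on $C^k$ for $\tau_i$ and every $\pi\in\Delta(\Theta\times M_{-i})$, some best reply to $\nu+2^{-k-1}\pi$ lies in $C_i^{k+1}(\tau_i)$.
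\end{itemize}

\noindent\emph{Step 1: A selection exists.} Let the finite mechanism $(M^*,g^*)$ continuously implement $f$. Adding types to $\Tb$ in countably many rounds, build a model $T$ with the following property. For every $\tau_i$, every rational convex combination $\nu$ of measures $\kappa^\mu$ on $\Theta\times T_{-i}$ and every finitely supported nonnegative rational measure $\pi$, some type has belief proportional to $\nu+\pi$. Let $\sigma$ be a continuous equilibrium in $T$.

The \emph{act} of $m_i\in M_i^*$ is the function $g^*(m_i,\sigma_{-i}(\cdot))$ on $T_{-i}$. A type is \emph{sharp} if all its best replies have the same act. By separation, there is a finite set $Z\subseteq\Theta\times T_{-i}$ on which distinct acts give $i$ distinct payoff vectors. Add a measure on $Z$ to any $\nu+\pi$ as above. Distinct acts tie only if the added measure lies on one of finitely many affine hyperplanes. Hence arbitrarily small rational additions produce sharp types.

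Let $M_i$ be the finite set of acts of $i$'s sharp types, and $C_i^k(\tau_i)$ the set of acts of sharp types in $V_i^k(\tau_i)$. For $a\in M$ set $g(a):=g^*(\sigma(t))$, where $t$ is any profile of sharp types with acts $a$. Changing one type at a time shows that $g$ is well defined. Small additions to $\kappa_i(\tau_i)$ show that each $C_i^k(\tau_i)$ is nonempty, so (L1) holds by finiteness. Lemma \ref{l:uniform} gives (L2).

For (S), suppose first that $\pi$ is rational and $\nu$ is a rational mixture of pure conjectures. Replace each act in them by a sharp type with that act, taken from the relevant $V_j^k(\tau_j)$ in the case of $\nu$. Additions on $Z$ of mass at most $2^{-k-1}$ turn $\nu+2^{-k-1}\pi$ into the beliefs of sharp types in $V_i^{k+1}(\tau_i)$. As the additions vanish, some act recurs, and it is the required best reply. General $\nu$ and $\pi$ follow by taking limits.

\medskip\noindent\emph{Step 2: A smallest selection.} Take a selection with the least total number of messages. Two messages of $i$ with the same payoff vector $v_i(m_i,\cdot)$ have the same outcomes, by separation. Merging them, and placing the merged message in each set that contained either, would give a smaller selection. So payoff vectors are distinct. It follows that, for each $\nu$, the $\pi$ for which $\nu+2^{-k-1}\pi$ has a unique best reply are dense.

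Suppose that $m_i$ is not the unique best reply to any belief. By density and finiteness, the best reply in (S) can always be chosen different from $m_i$. In particular, each $C_i^{k+1}(\tau_i)\setminus\{m_i\}$ is nonempty. Deleting $m_i$ would then give a smaller selection. Hence each $m_i$ is the unique best reply to some belief $\pi(m_i)$.

If $m_i$ is a best reply for $\tau_i$ to a conjecture $\nu$ on $C^k$, then it is the unique best reply to $\nu+2^{-k-1}\pi(m_i)$, and so it lies in $C_i^{k+1}(\tau_i)$. By induction, $R_i(\tau_i)\subseteq C_i^\infty(\tau_i)$ for all types. By (L2), this finite mechanism rationalizably implements $f$.
\end{proof}

\subsection{Proposition \ref{p:money}}

\begin{proof}
Take a lottery $y$ with full support and $\rho>0$ small enough that $\ell(\tau):=y+\rho\sum_jd_j(\tau_j)$ is always a lottery. By diversity, $\ell$ is strictly incentive compatible. Let $\zeta>0$ be a lower bound on the loss from any misreport under $f$ and under $\ell$. Choose positive integers $N$ and $Q$ with $2/N+2(1+2N)/Q<\zeta$. For $w=0,\dots,N$ set $f_w:=(1-w/N)f+(w/N)\ell$. Every misreport loses at least $\zeta$ under each $f_w$.

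Agent $i$ sends $(c_i,s_i,w_i)\in\Tb_i\times\Tb_i\times\{0,\dots,N\}$. The lottery is $f_w(s)$, with $w=\max_jw_j$. Her \emph{target} $q_i$ is $N$ if $s_{-i}\ne c_{-i}$, and is $(\max_{j\ne i}w_j-1)^+$ otherwise. Her transfer is
\[
p_i=-2(w_i-q_i)^+-Q(q_i-w_i)^+.
\]
Her payoff does not depend on $c_i$, and her transfer does not depend on $s_i$.

The messages $(\tau_i,\tau_i,0)$ form an equilibrium in $\Tb$, because raising $w_i$ costs at least 2. Fix $T\supseteq\Tb$. Prescribe for each type, as its $c_i$, an initial type with a nearest first-order belief. By diversity, $c_i=\tau_i$ for all types near $\tau_i$. The fixed point argument above extends the equilibrium to $T$ subject to this prescription. Since $c_i$ does not affect $i$'s payoff, the result is an equilibrium.

Every best reply has $\Pr(q_i>w_i)\le(1+2N)/Q$. Indeed, $w_i=N$ guarantees a payoff of $-2N$, while any message yields at most $1-Q\Pr(q_i>w_i)$.

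We use the following consequence of weak$^*$ convergence. Fix disjoint neighborhoods of the initial types. As $t_i\to\tau_i$, the probability that $t_i$ assigns to the state being $\theta$ and the opponents lying in the neighborhoods of $\tau_{-i}$ tends to $\kappa_i(\tau_i)[\theta,\tau_{-i}]$. In particular, its law of $(\theta,c_{-i})$ tends to $\kappa_i(\tau_i)$.

\medskip\noindent\emph{Types near $\tau_i$ send $s_i=\tau_i$.} Consider a best reply with $s_i\ne\tau_i$, and switch $s_i$ to $\tau_i$. If the lottery were $f_{w_i}(\cdot,c_{-i})$, the gain would be at least $\zeta-o(1)$ as $t_i\to\tau_i$. When $w_i=N$ this is the true gain, because $\ell$ is additive across agents. When $w_i<N$, the event $q_i\le w_i$ implies $s_{-i}=c_{-i}$ and $w\in\{w_i,w_i+1\}$. So the true gain is at least $\zeta-o(1)-2/N-2(1+2N)/Q$. This is positive near $\tau_i$, a contradiction.

\medskip\noindent\emph{Types near $\tau_i$ send $w_i=0$.} Suppose that all types in some neighborhoods of the initial types send $s_j=c_j$ and $w_j\le h$, where $h\ge1$. This holds for $h=N$. A type $t_i$ assigns probability $1-o(1)$ to $q_i\le h-1$ as $t_i\to\tau_i$. If $w_i\ge h$, lowering $w_i$ by one raises its expected transfer by $2-o(1)$ and lowers its utility from the lottery by at most 1. Hence $w_i\le h-1$ on a smaller neighborhood.

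After $N$ repetitions, all types near $\tau_i$ send $(\tau_i,\tau_i,0)$. Near any $\tau\in\Tb$, the lottery is $f(\tau)$ and the transfers are zero.
\end{proof}

\section{Proofs II: Theorems}

\subsection{Theorem \ref{t:necessity} and Corollary \ref{c:maskin}}

\begin{proof}[Proof of Theorem \ref{t:necessity}]
If (i) fails, Section \ref{s:example} shows that (ii) fails. Assume (i), and let $f$ be continuously implementable. Take the ladder given by Propositions \ref{p:ladder} and \ref{p:settled}.

Build sets $M_i'$ of settled messages, starting from the messages $r_i(\tau_i)$. Whenever a message already included is beaten at some $(\tau_i,k)$, add a settled message that covers one that beats it. After countably many rounds we obtain countable sets closed under this operation. Let $R$ be the rationalizable family of the mechanism restricted to $M'$.

We claim that $R_i(\tau_i)\subseteq C_i^k(\tau_i)$ for all $i$, $\tau_i$ and $k$. This is trivial for $k=0$. Suppose it holds for $k$. Each $m_i\in R_i(\tau_i)$ is then a best reply within $M_i'$ to a conjecture on $C^k$. By the construction of $M_i'$, it is not beaten at $(\tau_i,k)$. Being settled, it lies in $C_i^{k+1}(\tau_i)$.

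By (L2), every rationalizable profile at $\tau\in D$ yields $f(\tau)$. By Lemma \ref{l:eq}, $r$ is a pure equilibrium in $\Tb$, so the rationalizable sets are nonempty.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:maskin}]
Take the mechanism and pure equilibrium of Theorem \ref{t:necessity}, and let $m$ be the profile played at $\tau^\theta$. If $m$ were a Nash equilibrium in state $\theta'$, it would be rationalizable there and $f(\theta')$ would equal $f(\theta)$. So some agent $i$ has a deviation from $m$ whose outcome $y$ she strictly prefers to $f(\theta)$ in state $\theta'$. In state $\theta$ this deviation is not profitable. If it left her indifferent, it would be rationalizable for $\tau_i^\theta$ and $y$ would equal $f(\theta)$. Hence it is strictly worse.
\end{proof}

\subsection{Theorem \ref{t:characterization}}

Proposition \ref{p:finite} gives the equivalence of (ii) and (iii), and (ii) implies (i). Assume (i), and take the ladder given by Propositions \ref{p:ladder} and \ref{p:settled}. For each message $m_i$ fix a $(\tau_i,k)$-improvement $P_{\tau_i,k}m_i$. We construct a finite mechanism that rationalizably implements $f$.

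\subsubsection{Constants}

The following choices are made in order.
\begin{itemize}
\item[(a)] A bad outcome is defined by finitely many strict inequalities, so we may take $\underline y$ with full support. Choose $\rho>0$ such that $\underline y+\rho\sum_j\xi_jd_j(\tau_j)$ is a lottery and a bad outcome for all $\xi\in[0,1]^I$ and $\tau\in\Tb$. Let $\omega:=\rho\min_{i,\tau_i}|\bar u_i(\tau_i)|>0$.

\item[(b)] By diversity, choose $\alpha_0\in[0,1)$ with $d_i(\tau_i)\cdot d_i(\tau_i')\le\alpha_0$ whenever $\tau_i\ne\tau_i'$. Choose $\beta<1$ and a sequence $\alpha_0<\alpha_1<\alpha_2<\dots<\beta$. Set $\alpha_*:=1$.

\item[(c)] Consider each pair $(\tau_i,\tau_i')$ with $r_i(\tau_i')\notin C_i^\infty(\tau_i)$. Let $k=k(\tau_i,\tau_i')$ be the last index with $r_i(\tau_i')\in C_i^k(\tau_i)$. Since $r_i(\tau_i')$ is settled, it is beaten at $(\tau_i,k)$ by some $b_i(\tau_i,\tau_i')\in C_i^{k+1}(\tau_i)$. Choose $\eta\in(0,1)$ such that these finitely many margins exceed $2\eta$.

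\item[(d)] Choose $K\ge1$, larger than every $k(\tau_i,\tau_i')$, such that $2\varepsilon_K<\eta\omega(1-\beta)$. In particular,
\begin{equation}\label{e:top}
r_i(\tau_i')\in C_i^K(\tau_i)\quad\Longrightarrow\quad r_i(\tau_i')\in C_i^\infty(\tau_i).
\end{equation}

\item[(e)] Choose $N$ such that $1/N<\eta\omega(\alpha_{k+1}-\alpha_k)$ for all $k<K$.
\end{itemize}

\subsubsection{The mechanism}

Let $B_{i,1}$ consist of all the messages $r_i(\tau_i)$ and $b_i(\tau_i,\tau_i')$. Define recursively the finite sets
\[
B_{i,l+1}:=B_{i,l}\cup\{P_{\tau_i,k}m_i:m_i\in B_{i,l},\ \tau_i\in\Tb_i,\ k<K\}.
\]
A \emph{report} of agent $i$ consists of a \emph{name} $\hat\tau_i\in\Tb_i$, a \emph{rank} $k_i$ and a \emph{queue} $(m_i^1,\dots,m_i^N)$. There are two kinds of report:
\begin{itemize}
\item A \emph{provisional} report has $k_i\in\{1,\dots,K\}$ and $m_i^l\in B_{i,l}\cap C_i^{k_i}(\hat\tau_i)$ for every $l$.
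\item A \emph{final} report has $k_i=*$ and $m_i^l=r_i(\hat\tau_i)$ for every $l$.
\end{itemize}
Given a profile of reports, draw one entry of each queue, uniformly and independently. The \emph{main lottery} $\bar g$ is the expected value of $g$ at the drawn entries. The \emph{side lottery} is
\[
\ell:=\underline y+\rho\sum_j\alpha_{k_j}d_j(\hat\tau_j).
\]
The outcome is $\bar g$ if all reports are final, and $(1-\eta)\bar g+\eta\ell$ otherwise. This mechanism is finite, so its rationalizable sets are nonempty.

Under any conjecture, type $\tau_i$'s expected utility from $\ell$ depends on its own report only through the additive term
\begin{equation}\label{e:score}
\rho\,|\bar u_i(\tau_i)|\;\alpha_{k_i}\,d_i(\tau_i)\cdot d_i(\hat\tau_i).
\end{equation}

\subsubsection{Climbing the ladder}

\begin{lemma}\label{l:climb}
Let $0\le k\le K$. Every rationalizable report of $\tau_i$ has all its entries in $C_i^k(\tau_i)$. If $k\ge1$ and the report is provisional, it has name $\tau_i$ and rank at least $k$.
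\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Suppose the claim holds for some $k<K$ and all types. Fix a rationalizable report of $\tau_i$ and a conjecture on rationalizable reports that justifies it. By the induction hypothesis, the entries drawn from the opponents' queues form a conjecture $\nu$ on $C^k$ in the ladder. Abbreviate $U(m_i):=U_i(m_i,\nu\,|\,\tau_i)\in[0,1]$ and $P:=P_{\tau_i,k}$.

\medskip\noindent\emph{Provisional reports.} If the report has name $\tau_i$ and rank at least $k+1$, its entries lie in $C_i^{k+1}(\tau_i)$ and there is nothing to prove. Otherwise, either $k=0$ and its name is not $\tau_i$, or $k\ge1$ and it has name $\tau_i$ and rank $k$. In both cases $\alpha_{k_i}\,d_i(\tau_i)\cdot d_i(\hat\tau_i)\le\alpha_k$. Deviate to name $\tau_i$, rank $k+1$ and queue
\[
\big(r_i(\tau_i),\,Pm_i^1,\dots,Pm_i^{N-1}\big).
\]
This is a provisional report, because $Pm_i^l\in B_{i,l+1}\cap C_i^{k+1}(\tau_i)$. By (L3) with $s=0$, the expected utility of the main lottery changes by
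\[
\frac1N\Big(U(r_i(\tau_i))-U(m_i^N)+\sum_{l<N}\big[U(Pm_i^l)-U(m_i^l)\big]\Big)\ge-\frac1N.
\]
Both reports are provisional, so the side lottery has weight $\eta$ whatever the opponents send. By \eqref{e:score}, the total gain is at least $\eta\omega(\alpha_{k+1}-\alpha_k)-1/N$. This is positive by (e), a contradiction.

\medskip\noindent\emph{Final reports.} Let the name be $\tau_i'$ and suppose that $r_i(\tau_i')\notin C_i^{k+1}(\tau_i)$. Then $k=k(\tau_i,\tau_i')$. Deviate to the provisional report with name $\tau_i$, rank $k+1$ and all entries equal to $b_i(\tau_i,\tau_i')$. By (c), the expected utility of the main lottery rises by more than $2\eta$. The utility of the outcome is always within $\eta$ of that of the main lottery. So the deviation is profitable, a contradiction.
\end{proof}

\subsubsection{Exactness}

\begin{lemma}\label{l:final}
No provisional report is rationalizable.
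\end{lemma}

\begin{proof}
Suppose that a provisional report is rationalizable for $\tau_i$, and fix a conjecture on rationalizable reports that justifies it. By Lemma \ref{l:climb}, the report has name $\tau_i$ and rank $K$, and every opponent of type $\tau_j$ has all her entries in $C_j^K(\tau_j)$. Deviate to the final report with name $\tau_i$.

First evaluate the deviation as if the outcome were always $(1-\eta)\bar g+\eta\ell$. At every $(\theta,\tau_{-i})$ in the support of $\kappa_i(\tau_i)$, the main lottery is within $\varepsilon_K$ of $f(\tau)$ both before and after the deviation. By \eqref{e:score}, the gain would be at least $\eta\omega(1-\alpha_K)-2\varepsilon_K$, which is positive by (b) and (d).

The true outcome differs from this one only after the deviation, and only when all opponents send final reports. In that event, \eqref{e:top} and (L2) give $\bar g=f(\tau)$. The true utility then exceeds the one just used by $\eta\,[u_i(f(\tau),\theta)-u_i(\ell,\theta)]$, which is positive by (a). So the deviation is profitable, a contradiction.
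\end{proof}

By Lemmas \ref{l:climb} and \ref{l:final} and by \eqref{e:top}, every rationalizable report of $\tau_i$ is final and has its entries in $C_i^\infty(\tau_i)$. Hence, by (L2), every rationalizable profile at $\tau\in D$ has outcome $\bar g=f(\tau)$. This proves (iii) and completes the proof of Theorem \ref{t:characterization}.\hfill$\square$

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abreu, D. and H. Matsushima (1992). ``Virtual implementation in iteratively undominated strategies: Complete information''. \emph{Econometrica}, 60, 993--1008.

Aghion, P., D. Fudenberg, R. Holden, T. Kunimoto and O. Tercieux (2012). ``Subgame-perfect implementation under information perturbations''. \emph{Quarterly Journal of Economics}, 127, 1843--1881.

Bergemann, D. and S. Morris (2005). ``Robust mechanism design''. \emph{Econometrica}, 73, 1771--1813.

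Bergemann, D., S. Morris and O. Tercieux (2011). ``Rationalizable implementation''. \emph{Journal of Economic Theory}, 146, 1253--1274.

Chen, Y.-C., T. Kunimoto and Y. Sun (2023). ``Continuous implementation with payoff knowledge''. \emph{Journal of Economic Theory}, 209, 105624.

Chen, Y.-C., M. Mueller-Frank and M. M. Pai (2022). ``Continuous implementation with direct revelation mechanisms''. \emph{Journal of Economic Theory}, 201, 105422.

Chung, K.-S. and J. C. Ely (2003). ``Implementation with near-complete information''. \emph{Econometrica}, 71, 857--871.

Dekel, E., D. Fudenberg and S. Morris (2006). ``Topologies on types''. \emph{Theoretical Economics}, 1, 275--309.

Dekel, E., D. Fudenberg and S. Morris (2007). ``Interim correlated rationalizability''. \emph{Theoretical Economics}, 2, 15--40.

Jackson, M. O. (1992). ``Implementation in undominated strategies: A look at bounded mechanisms''. \emph{Review of Economic Studies}, 59, 757--775.

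Jain, R. and M. Lombardi (2022). ``On interim rationalizable monotonicity''. University of Liverpool Working Paper in Economics 202315.

Kunimoto, T., R. Saran and R. Serrano (2024). ``Interim rationalizable implementation of functions''. \emph{Mathematics of Operations Research}, doi:10.1287/moor.2022.0202.

Maskin, E. (1999). ``Nash equilibrium and welfare optimality''. \emph{Review of Economic Studies}, 66, 23--38.

Moore, J. and R. Repullo (1990). ``Nash implementation: A full characterization''. \emph{Econometrica}, 58, 1083--1099.

Oury, M. (2015). ``Continuous implementation with local payoff uncertainty''. \emph{Journal of Economic Theory}, 159, 656--677.

Oury, M. and O. Tercieux (2012). ``Continuous implementation''. \emph{Econometrica}, 80, 1605--1637, and supplement.

Pearce, D. G. (1984). ``Rationalizable strategic behavior and the problem of perfection''. \emph{Econometrica}, 52, 1029--1050.

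Penta, A. (2013). ``On the structure of rationalizability for arbitrary spaces of uncertainty''. \emph{Theoretical Economics}, 8, 405--430.

Rubinstein, A. (1989). ``The electronic mail game: Strategic behavior under `almost common knowledge'\,''. \emph{American Economic Review}, 79, 385--391.

Serrano, R. and R. Vohra (2005). ``A characterization of virtual Bayesian implementation''. \emph{Games and Economic Behavior}, 50, 312--331.

Weinstein, J. and M. Yildiz (2007). ``A structure theorem for rationalizability with application to robust predictions of refinements''. \emph{Econometrica}, 75, 365--400.

Xiong, S. (2023). ``Rationalizable implementation of social choice functions: Complete characterization''. \emph{Theoretical Economics}, 18, 197--230.

\endgroup
\end{document}
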